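\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum graphs and their Bloch spectra at negative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rueckriemen's theorem that the Bloch spectrum of a quantum graph determines the length of a shortest closed walk in each homology class. We write the trace of the resolvent at negative energy as a convergent sum over closed walks with positive weights. The lengths are the exponential decay rates of its Fourier coefficients.

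We then read the edges and vertices of a $3$-connected graph directly from these lengths. This shows that the Bloch spectrum distinguishes a $3$-connected quantum graph, planar or not, from every other quantum graph.
\end{abstract}

\section{Introduction}

The spectrum of the Laplacian does not determine a quantum graph. One obtains more information by applying a magnetic potential and observing how the eigenvalues move. The resulting family of spectra is the Bloch spectrum. Rueckriemen \cite{R11,R13} showed that it determines the minimal length in every homology class. This is the main theorem of his work, and he deduced from it that planar $3$-connected quantum graphs can be recognized and reconstructed.

We will simplify both the proof of the main theorem and this deduction. We begin with the earlier work and then describe the argument.

\subsection{History}

The only earlier proof of the main theorem known to us is the one in \cite{R11,R13}. It quotes the wave trace formula of Kottos and Smilansky \cite{KS}, an identity of distributions whose coefficients have both signs. It then takes a Fourier transform, separates the cosine waves at each orbit length by an induction on their frequencies, and rules out cancellation among the shortest orbits. The reconstruction goes on through the block structure, MacLane's planarity criterion, and the dual of a dual graph.

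Several of our ingredients have a history of their own. The vertex matrix of Section~\ref{sec:walks} is well known. Its determinant gives the spectral determinant by a formula of Pascaud and Montambaux \cite{PM}, see also \cite[(4)--(6)]{ACDMT}. Our identity \eqref{eq:trace} is a form of the logarithmic derivative of that formula, and we prove it directly. Separating homology classes by Fourier analysis in a character is a standard method, see \cite{PS} for hyperbolic manifolds and \cite{LR} for graphs. The idea of reading distances from exponential decay goes back to Varadhan \cite{V}.

On the combinatorial side, the stable norm of a graph is known to be a weighted $\ell^1$ norm \cite{BB}. Our way of finding the vertices adapts the usual proof of Whitney's theorem on $3$-connected graphs, see \cite{W} and \cite[Section 5.3]{O}. Caporaso and Viviani \cite{CV} showed that the Albanese torus distinguishes $3$-connected metric graphs from each other. Together with \cite{R11}, this already removes planarity when both graphs are known to be $3$-connected. None of the results mentioned so far is assumed below.

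\subsection{Overview}

Section~\ref{sec:def} contains the definitions. In Sections~\ref{sec:walks} and~\ref{sec:homology} we prove the main theorem, which is \cite[Theorem 8.7]{R11}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected quantum graph, let $\alpha$ be a generic $1$-form and let $\varepsilon>0$. The spectra $\Spec_{t\alpha}(G)$, $0\le t<\varepsilon$, determine the group $H_1(G,\Z)$, embedded in $\R$ by $h\mapsto\int_h\alpha$, and the length of a shortest closed walk in each of its classes.
\end{theorem}

The proof uses one orthogonal decomposition and one geometric series of finite matrices. All weights in the series are positive, so there is no cancellation to exclude. The wave trace formula, the distributions and the induction on frequencies are not needed.

In Section~\ref{sec:properties} we observe that the edges can be seen in the hyperplanes along which the stable norm fails to be smooth. This gives the Albanese torus, planarity, and the $2$-isomorphism type of a bridgeless graph. In Section~\ref{sec:three} we find the vertices by a counting argument and obtain the following result. For planar graphs it is \cite[Theorem 10.1]{R11}.

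\begin{theorem}\label{thm:three}
Let $G$ be a $3$-connected quantum graph. Every quantum graph that is Bloch isospectral to $G$ is isomorphic to $G$ by an isomorphism that preserves the edge lengths.
\end{theorem}

We do not revisit the results of \cite{R11} on the block structure and on the size of isospectral families.

\section{Quantum graphs and the Bloch spectrum}\label{sec:def}

A {\bf quantum graph} $G$ is a finite graph with vertex set $V$ and edge set $E$, in which each edge $e$ is an interval of length $L(e)>0$. Loops and multiple edges are allowed, isolated vertices are not. The total length is $\mathcal L=\sum_e L(e)$. A {\bf bond} $b$ is an oriented edge, and we write $b^-$ and $b^+$ for its initial and terminal vertex. A {\bf closed walk} is a sequence of bonds $p=(b_1,\dots,b_m)$, $m\ge1$, with $b_j^+=b_{j+1}^-$ for all $j$ modulo $m$. Its length is $l_p=\sum_jL(b_j)$.

Let $W$ be the space of continuous complex functions on $G$ whose derivative on each edge is square integrable. Let $\alpha$ be a real $1$-form, smooth on each closed edge, and put $d_\alpha f=df+2\pi i f\alpha$. The operator $\Delta_\alpha=d_\alpha^*d_\alpha$ is the self-adjoint operator on $L^2(G)$ defined by the quadratic form $\|d_\alpha f\|_{L^2}^2$ on $W$. For the $1$-forms of \cite{R11}, whose outward components add up to zero at each vertex, this is the operator with Kirchhoff conditions used there.

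The spectrum $\Spec_\alpha(G)$ is the list of eigenvalues $\lambda_n(\alpha)\ge0$, with multiplicities. By a change of gauge it depends only on the class of $\alpha$ in the torus $H^1(G,\R)/H^1(G,\Z)$. The multiplicity of $0$ in $\Spec_0(G)$ is the number of components of $G$.

\begin{definition}
The {\bf Bloch spectrum} is the map $[\alpha]\mapsto\Spec_\alpha(G)$ on this torus. Two graphs are {\bf Bloch isospectral} if a Lie group isomorphism between their tori carries one map to the other. A form $\alpha$ is {\bf generic} if the ray $t\alpha$ is dense in the torus.
\end{definition}

\begin{definition}
The {\bf flux} of a closed walk $p$ is $\int_p\alpha$. For $\mu\ne0$ let $l_\alpha(\mu)$ be the least length of a closed walk with flux $\mu$, or $\infty$ if there is none. For a nonzero class $h\in H_1(G,\Z)$ of a connected graph, let $l(h)$ be the least length of a closed walk in $h$. The zero class is represented by a point, so $l(0)=0$.
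\end{definition}

\begin{remark}\label{rem:subdivide}
Subdividing an edge changes neither $W$ nor $\Delta_\alpha$. It does not change $l_\alpha$ either, because a shortest walk of nonzero flux never turns back at a new vertex. In the next two sections we therefore cut each edge into three, and assume that $G$ has no loops or multiple edges.
\end{remark}

\section{A positive sum over closed walks}\label{sec:walks}

In this section we compute the trace of the resolvent,
\[
T(\kappa,\alpha):=\sum_n\frac1{\lambda_n(\alpha)+\kappa^2},\qquad \kappa>0.
\]

\begin{proposition}\label{prop:walks}
There are numbers $C(\kappa)$ and $w_p(\kappa)>0$, independent of $\alpha$, with $\sum_pw_p(\kappa)<\infty$ and
\begin{equation}\label{eq:walks}
T(\kappa,\alpha)=C(\kappa)+\sum_p w_p(\kappa)\,e^{2\pi i\int_p\alpha},
\end{equation}
where $p$ runs over the closed walks. Moreover:
\begin{enumerate}
\item[(a)] The function $t\mapsto T(\kappa,t\alpha)$ is real analytic on $\R$.
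\item[(b)] For each $p$ we have $\kappa^{-1}\log w_p(\kappa)\to-l_p$ as $\kappa\to\infty$.
\item[(c)] There is a $\kappa_0$ such that $w_p(\kappa)\le2^me^{-\kappa l_p}$ for all $\kappa\ge\kappa_0$ and all $p=(b_1,\dots,b_m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Reduction to the vertices.} Give $W$ the inner product
\[
q(f,g)=(d_\alpha f,d_\alpha g)_{L^2}+\kappa^2(f,g)_{L^2}.
\]
The sum $\sum_j\|f_j\|_{L^2}^2$ is the same for all $q$-orthonormal bases $(f_j)$ of $W$, since it is the squared Hilbert--Schmidt norm of the inclusion $W\to L^2(G)$. For a basis of eigenfunctions it equals $T(\kappa,\alpha)$. We will evaluate it in a second basis.

Let $W_0\subset W$ consist of the functions that vanish at all vertices. On an edge, the substitution $f(x)=e^{-2\pi i\int_0^x\alpha}g(x)$ turns $d_\alpha f$ into $dg$, up to the same phase. So $\alpha$ can be removed on $W_0$, one edge at a time. A basis of sine waves then shows that $W_0$ contributes
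\[
T_0(\kappa)=\sum_{e\in E}\sum_{j\ge1}\frac1{(\pi j/L(e))^2+\kappa^2}.
\]

Parametrize a bond $b$ of length $L=L(b)$ by $[0,L]$, and put
\[
s_b(x)=\frac{\sinh\kappa(L-x)}{\sinh\kappa L}.
\]
For a vertex $u$, let $\varphi_u(x)=e^{-2\pi i\int_0^x\alpha}s_b(x)$ on each bond $b$ leaving $u$, and let $\varphi_u=0$ elsewhere. Then $\varphi_u$ is $1$ at $u$ and $0$ at the other vertices. It is $q$-orthogonal to $W_0$ because $s_b''=\kappa^2s_b$. Hence the $\varphi_u$ form a basis of $W_0^\perp$.

Consider the Gram matrices $M_{uv}=q(\varphi_v,\varphi_u)$ and $N_{uv}=(\varphi_v,\varphi_u)_{L^2}$. The columns of $M^{-1/2}$ give a $q$-orthonormal basis of $W_0^\perp$, so
\begin{equation}\label{eq:trace}
T(\kappa,\alpha)=T_0(\kappa)+\tr(M^{-1}N).
\end{equation}

On a bond $b$ from $u$ to $v$ we have $\varphi_v(x)=e^{2\pi i\int_b\alpha}e^{-2\pi i\int_0^x\alpha}s_b(L-x)$. Integrating by parts in $M$, we find
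\begin{align*}
M_{uu}&=D_u, & D_u&:=\kappa\sum_{b^-=u}\coth\kappa L(b),\\
M_{uv}&=-A_b\,e^{2\pi i\int_b\alpha}, & A_b&:=\frac{\kappa}{\sinh\kappa L(b)},\\
N_{uu}&=B_u, & B_u&:=\sum_{b^-=u}\int_0^{L(b)}s_b(x)^2\,dx,\\
N_{uv}&=B_b\,e^{2\pi i\int_b\alpha}, & B_b&:=\int_0^{L(b)}s_b(x)s_b(L(b)-x)\,dx.
\end{align*}
The remaining entries vanish. The four quantities on the right are positive and independent of $\alpha$. If we replace $\alpha$ by $t\alpha$, the entries are analytic in $t$ and $M$ remains positive definite. This proves (a).

\emph{The geometric series.} Write $M=D(I-Q)$, where $D$ is the diagonal part of $M$. For a bond $b$ from $u$ to $v$ we have $Q_{uv}=Q_be^{2\pi i\int_b\alpha}$ with $Q_b=A_b/D_u>0$. Since $1/\sinh<\coth$, the absolute values in each row of $Q$ add up to less than $1$. Therefore
\[
\tr(M^{-1}N)=\sum_{m\ge0}\tr(Q^mD^{-1}N),
\]
and the series still converges absolutely when the matrix products are multiplied out.

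In the $m$-th term, the diagonal entries of $N$ produce the closed walks with $m$ bonds, and the other entries produce those with $m+1$ bonds. We put $T_0$ and the diagonal part of the term $m=0$ into $C(\kappa)$. This gives \eqref{eq:walks} with
\[
w_p=r_{b_m}Q_{b_1}\cdots Q_{b_m},\qquad r_b:=\frac{B_{b^+}}{D_{b^+}}+\frac{B_b}{A_b}>0.
\]

\emph{The size of the weights.} Let $\kappa\to\infty$. The function $e^{\kappa x}s_b(x)$ lies between $0$ and $1$, and tends to $1$ for $x<L(b)$. Hence $B_u=O(1/\kappa)$ and $B_b\sim L(b)e^{-\kappa L(b)}$. Also $D_u\sim\kappa\deg u$ and $A_b\sim2\kappa e^{-\kappa L(b)}$. Thus
\[
r_b\sim\frac{L(b)}{2\kappa},\qquad Q_b\sim\frac2{\deg b^-}\,e^{-\kappa L(b)},
\]
which proves (b). For large $\kappa$ all $r_b$ are at most $1$, and we always have $Q_b\le1/\cosh\kappa L(b)\le2e^{-\kappa L(b)}$. This proves (c).
\end{proof}

\begin{remark}\label{rem:length}
The last term in \eqref{eq:trace} is at most $|V|/\kappa^2$, since $\kappa^2\|f\|_{L^2}^2\le q(f,f)$. Comparing $T_0$ with an integral gives $2\kappa T(\kappa,0)\to\mathcal L$. This recovers the familiar fact that $\Spec_0(G)$ determines the total length.
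\end{remark}

\section{Lengths in homology classes}\label{sec:homology}

We now extract the lengths from \eqref{eq:walks}. The argument needs neither genericity nor connectedness.

\begin{theorem}\label{thm:flux}
For every quantum graph $G$ and every real $1$-form $\alpha$, the spectra $\Spec_{t\alpha}(G)$, $0\le t<\varepsilon$, determine the function $l_\alpha$.
\end{theorem}

\begin{proof}
The spectra give $T(\kappa,t\alpha)$ for $0\le t<\varepsilon$, and so for all real $t$ by (a). For $\mu\neq0$ they therefore determine the mean value
\[
c_\mu(\kappa):=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau T(\kappa,t\alpha)\,e^{-2\pi i\mu t}\,dt
=\sum_{p:\ \int_p\alpha=\mu}w_p(\kappa).
\]
Here we averaged the absolutely convergent series \eqref{eq:walks} term by term. The weights are positive, so $c_\mu(\kappa)=0$ exactly when $l_\alpha(\mu)=\infty$.

Otherwise let $p_0$ be a shortest closed walk with flux $\mu$. Choose $\kappa_1\ge\kappa_0$ such that $4|V|e^{-\kappa_1L(e)}\le1$ for all edges $e$. There are at most $|V|^m$ closed walks with $m$ bonds. By (c), for $\kappa\ge\kappa_1$,
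\[
w_{p_0}(\kappa)\le c_\mu(\kappa)\le e^{-(\kappa-\kappa_1)l_\alpha(\mu)}\sum_{m\ge1}|V|^m\,2^m\,(4|V|)^{-m}=e^{-(\kappa-\kappa_1)l_\alpha(\mu)}.
\]
Together with (b) this gives
\[
l_\alpha(\mu)=-\lim_{\kappa\to\infty}\frac{\log c_\mu(\kappa)}{\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\int_h\alpha=0$ for some $h\ne0$, the ray $t\alpha$ stays in the proper closed subgroup $\{[\beta]:\int_h\beta\in\Z\}$ of the torus. So $h\mapsto\int_h\alpha$ is injective for generic $\alpha$. As $G$ is connected, every nonzero class contains a closed walk. The image of this map is therefore $\{0\}\cup\{\mu:l_\alpha(\mu)<\infty\}$, and $l(h)=l_\alpha(\int_h\alpha)$ for $h\ne0$. Both are determined by Theorem~\ref{thm:flux}.
\end{proof}

\begin{remark}
The version for a graph with components $G_1,\dots,G_k$ follows as well. For generic $\alpha$ the groups $H_1(G_i,\Z)$ embed in $\R$ and their sum is direct. Theorem~\ref{thm:flux} determines their union and the lengths on it. Two nonzero elements lie in the same group exactly when their sum lies in the union, so the groups can be separated.
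\end{remark}

\section{Graph properties from the lengths}\label{sec:properties}

From now on all graphs are connected and, as in \cite{R11}, have no vertices of degree $2$. We fix two Bloch isospectral graphs $G$ and $G'$. If one is connected then so is the other, since $\Spec_0$ counts the components.

The isomorphism of their tori takes a dense ray to a dense ray. By Theorem~\ref{thm:main} and Remark~\ref{rem:length}, we may therefore identify the two homology groups with a single group $H$ in such a way that
\[
l=l'\quad\text{and}\quad\mathcal L=\mathcal L'.
\]
This is all the spectral information we will use.

\subsection{The edges}

Orient the edges of $G$, and let $\xi_e(h)\in\Z$ be the coefficient of $e$ in $h\in H$. Put
\[
\supp h=\{e:\xi_e(h)\ne0\},\qquad \|h\|=\sum_{e\in E}L(e)\,|\xi_e(h)|.
\]
A {\bf bridge} is an edge that lies on no cycle, that is, an edge with $\xi_e=0$. We regard a set of edges as a subgraph, whose vertices are the ends of these edges.

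\begin{definition}
A nonempty set of edges is {\bf tight} if it is connected and has no bridges of its own.
\end{definition}

\begin{lemma}\label{lem:norm}
We have $\|h\|=\lim_{n\to\infty}l(nh)/n$. The tight sets are exactly the supports of the classes $h\ne0$ with $l(h)=\|h\|$.
\end{lemma}

\begin{proof}
A closed walk in $h$ runs through $e$ at least $|\xi_e(h)|$ times, so $l(h)\ge\|h\|$. In case of equality a shortest walk uses exactly the edges of $\supp h$, which is then connected.

Conversely, take $|\xi_e(h)|$ copies of each edge $e$, directed by the sign of $\xi_e(h)$. As many of them enter each vertex as leave it. If $\supp h$ is connected they form an Euler circuit, and $l(h)=\|h\|$. In general we can make them connected by adding each edge of $G$ once in each direction. So $l(h)\le\|h\|+2\mathcal L$, which gives the limit.

Finally, the supports are exactly the sets without bridges of their own. Indeed, $h$ is a homology class of the subgraph $\supp h$ and so vanishes on its bridges. In the other direction, a union of cycles $c_1,\dots,c_k$ is the support of $\sum_j2^jc_j$.
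\end{proof}

If $e$ is not a bridge, then $\xi_e$ takes the value $1$ on a cycle. Two nonzero functionals $\xi_e$ that are proportional thus agree up to sign. For a functional $\xi\ne0$ on $H$ we put $S_\xi=\{e:\xi_e=\pm\xi\}$ and write $L(S_\xi)$ for its total length. The nonempty sets $S_\xi$ are the {\bf series classes}. They partition the edges that are not bridges.

\begin{lemma}\label{lem:edges}
For every $\xi\ne0$ we have $L(S_\xi)=L(S'_\xi)$. In particular, the same pairs $\pm\xi$ occur in $G$ and $G'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:norm} the two norms agree on $H$. By homogeneity and continuity they agree on $H\otimes\R$, so
\[
\sum_{\pm\xi}\bigl(L(S_\xi)-L(S'_\xi)\bigr)|\xi|=0,
\]
where the sum runs over the pairs occurring in either graph. Their kernels are distinct hyperplanes. At a point of $\ker\xi$ that lies on none of the other kernels, all other terms are differentiable and $|\xi|$ is not. Its coefficient must therefore vanish.
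\end{proof}

\subsection{The Albanese torus and planarity}

The {\bf Albanese torus} is $(H\otimes\R)/H$ with the flat metric $\sum_eL(e)\xi_e^2$.

\begin{corollary}
The Bloch spectrum determines the Albanese torus. It also determines whether the graph is planar.
\end{corollary}

\begin{proof}
The metric equals $\sum_{\pm\xi}L(S_\xi)\xi^2$. By MacLane's criterion \cite[Section 4.5]{D}, a graph is planar if and only if $H/2H$ has a basis such that each $\xi_e$ is odd on at most two of its elements. This condition depends only on which pairs $\pm\xi$ occur. Both claims now follow from Lemma~\ref{lem:edges}.
\end{proof}

\subsection{The cycles}

\begin{proposition}\label{prop:cycles}
If $G$ has no bridges, there is a bijection $E\to E'$ that takes each $S_\xi$ onto $S'_\xi$. It preserves supports, tight sets and cycles. In particular $G$ and $G'$ are $2$-isomorphic.
\end{proposition}

\begin{proof}
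The series classes of $G$ have total length $\mathcal L$. By Lemma~\ref{lem:edges} those of $G'$ have total length $\mathcal L=\mathcal L'$, so $G'$ has no bridges either. Thus all degrees in both graphs are at least $3$.

The support of $h$ is the union of the classes $S_\xi$ with $\xi(h)\ne0$. By Lemma~\ref{lem:norm}, the tight sets of $G$ and of $G'$ are therefore corresponding unions of series classes. The cycles are the minimal nonempty supports. So it only remains to prove $|S_\xi|=|S'_\xi|$. For this we show that a series class $S=S_\xi$ has as many edges as $E\setminus S$ has maximal tight subsets.

A cycle through one edge of $S$ contains all of $S$. Hence $S$ contributes at most $2$ to the degree of any vertex, and the graph $(V,E\setminus S)$ has no isolated vertices. Its homology is $\ker\xi$. It has no bridges, because $\xi_e$ does not vanish on $\ker\xi$ for $e\notin S$. Its components are thus the maximal tight subsets of $E\setminus S$. If there are $c$ of them, then
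\[
|E|-|S|-|V|+c=\rank\ker\xi=\rank H-1=|E|-|V|,
\]
so $c=|S|$. The same argument applies to $G'$.
\end{proof}

\section{Determining $3$-connected graphs}\label{sec:three}

We use the definition of \cite{R11}: a graph is {\bf $3$-connected} if any two vertices are joined by three paths that have no edges and no interior vertices in common. Loops and multiple edges are allowed. By Menger's theorem this includes all graphs that are $3$-connected in the usual sense.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Deleting an edge of $G$ destroys at most one of the three paths between two vertices. So $G$ has no bridges, and every edge lies on a cycle that avoids any other given edge. Each series class is therefore a single edge. By Lemma~\ref{lem:edges} and Proposition~\ref{prop:cycles} we may identify $E'$ with $E$, so that lengths, supports and tight sets agree.

A tight set $F$ has
\[
|F|+1-\rank\{h\in H:\supp h\subset F\}
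\]
vertices, and this number is the same in both graphs. Taking $F=E$ shows that $|V|=|V'|=:n$.

Suppose $n\ge3$. For $v\in V$ let $F_v$ be the set of edges that do not meet $v$ in $G$. Any two other vertices are joined by two edge-disjoint paths that avoid $v$. So $F_v$ is tight and has $n-1$ vertices. In $G'$ it therefore misses exactly one vertex $v'$.

We claim that every edge $e$ that meets $v$ in $G$ meets $v'$ in $G'$. If not, $F_v\cup\{e\}$ would be a tight set with $n-1$ vertices in $G'$. But in $G$ it has $n$ vertices. This proves the claim, and so the edges at $v'$ are exactly the edges at $v$.

The sets $F_v$ are distinct, since each misses only its own vertex. Hence $v\mapsto v'$ is a bijection $V\to V'$ that preserves incidence. This is the required isomorphism.

Finally, suppose $n\le2$. An edge is a loop exactly when it is tight by itself, and two loops share their vertex exactly when together they are tight. All other edges join the two vertices. So in this case too the tight sets determine the graph.
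\end{proof}

\end{document}
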